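\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\bi}[1]{\textbf{\textit{#1}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{clm}{Claim}

\begin{document}

\title{Complete Intersection Singularities with Signature of the Wrong Sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
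Durfee conjectured that the Milnor fiber of a surface singularity has non-positive signature, and for complete intersections this is a theorem of Enokizono.
In even dimension $n$ the corresponding inequality reads $(-1)^{n/2}\sigma \geq 0$.
We show that it fails for isolated complete intersection singularities in every even dimension $n \geq 4$.
The examples are fiber products of double covers of $\C^n$, and we compute their signatures exactly.
One of them is a fourfold singularity in $\C^{221}$ of signature $-3461\cdot 2^{213}-1$.
\end{abstract}
\maketitle

\section{Introduction}

The Milnor fiber of an isolated complete intersection singularity (ICIS) $X$ of even complex dimension $n$ carries a symmetric intersection form, with signature $\sigma(X)$.
This form has a preferred sign.
Its lattice is generated by vanishing cycles, each of self-intersection $(-1)^{n/2}\,2$, and for the simple hypersurface singularities it is definite.
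One is led to ask whether the preferred sign always prevails, that is, whether every ICIS satisfies:
\begin{align}\label{durfee}
(-1)^{n/2}\,\sigma(X) \geq 0.
\end{align}

For $n=2$ this is the complete intersection case of the weak conjecture of Durfee \cite{Du}, and its history is long.
Wahl \cite{Wa} found a smoothing with positive signature of a surface singularity that is not a complete intersection.
Kerner and N\'emethi \cite{KN1} showed that the signature is not semicontinuous, which rules out the obvious deformation argument.
Koll\'ar and N\'emethi \cite{KoN} proved \eqref{durfee} for surfaces in $\C^3$, and for strict complete intersection surfaces whose multiplicity is large compared to their embedding dimension.
Enokizono \cite{En} then proved it for all two-dimensional ICIS.
Work on Durfee's conjectures in higher dimensions has concentrated on bounding the geometric genus and other Hodge numbers in terms of the Milnor number; see \cite{KN2}, \cite{KN3} and \cite{EF}.
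For $n>2$ the signature is an alternating sum of Hodge numbers whose sign those bounds do not determine.
We have not seen \eqref{durfee} printed as a formal conjecture for $n>2$, nor have we found a proof or a counterexample in the literature.

This paper decides \eqref{durfee} for complete intersections in all remaining dimensions: it is false for every even $n \geq 4$.
Take general linear forms $\ell_1,\dots,\ell_r$ and general quartic forms $q_1,\dots,q_r$ on $\C^n$, and let $X_{n,r}$ be the germ at the origin of:
\begin{align*}
\{(x,z) \in \C^n\times\C^r \mid z_i^2 = \ell_i(x)^3+q_i(x) \text{ for } i=1,\dots,r\}.
\end{align*}
We prove that for fixed even $n \geq 4$ and $r \to \infty$:
\begin{align*}
(-1)^{n/2}\,\sigma(X_{n,r}) \sim -\,3^{n/2-2}\,2^{r-n+1}\binom{r}{n-1}.
\end{align*}
The codimension of these examples is large, and we make no claim about hypersurfaces.

Several of our tools are borrowed.
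Comparing a compactification with its smoothing is the method of Laufer \cite{La} and Durfee \cite{Du}.
Hodge-theoretic formulas for the signature of a Milnor fiber go back to Steenbrink \cite{St}, and Lemma \ref{signature} is a variant of the local Hodge index theorem in \cite[Section 4]{CMSS}.
The computation of Hodge numbers of abelian covers by rounding divisors and by multiplier ideals follows Esnault--Viehweg \cite{EV} and Budur \cite{Bu}.

Section \ref{Motivation} explains informally where the wrong sign comes from and why surfaces escape it.
Section \ref{Preliminary} gathers the general results we need.

Section \ref{Local} sets up the singularities $X_{n,r}$ and proves that the middle cohomology of their links is pure.
This reduces the signature to an additive invariant, which Section \ref{Global} expresses as a sum of six residues (Theorem \ref{residue}).

Section \ref{Example} evaluates the residues for fourfolds (Theorem \ref{fourfold}).
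Section \ref{Sign} treats all even dimensions (Theorem \ref{main}).

\section{Motivation}\label{Motivation}

Nothing in this section is used in the proofs.

Consider a fiber product of $r$ double covers of a fixed $n$-fold, branched along transverse divisors taken from a fixed linear system.
The signature theorem involves only Pontryagin classes, so each branch divisor enters through its square \cite{Hi}.
At most $n/2$ divisors can therefore interact, and the signature is $2^r$ times a polynomial in $r$ of degree at most $n/2$.
The Betti numbers grow like $2^r r^n$, so there is a great deal of cancellation, and a modest disturbance can change the sign.

Now blow up the origin of $\C^n$.
Along the $i$th hyperplane of the exceptional $\PP^{n-1}$, the $i$th cover in $X_{n,r}$ looks like the family of curves $z^2=\lambda^3+w^2$, whose monodromy has order three.
There are $\binom{r}{n-1}$ points where $n-1$ of the hyperplanes meet.
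The $G$-signature theorem suggests that each of these points contributes a fixed nonzero amount per sheet, with a sign set by the direction in which the monodromy turns.
The exponents $3$ and $4$ in the equations make it turn in the unfavorable direction.

Two terms thus compete, of orders $r^{n/2}$ and $r^{n-1}$.
For surfaces the orders agree.
In every higher even dimension the second term dominates.

\section{Preliminary Results}\label{Preliminary}

\subsection{Hodge Polynomials and the Signature}

For a rational mixed Hodge structure $V$ and a complex variety $W$ put:
\begin{align*}
\chi_y(V)=\sum_p \dim \Gr_F^p V_\C\,(-y)^p, \qquad \chi_y(W)=\sum_k(-1)^k\chi_y(H^k_c(W)).
\end{align*}
The polynomial $\chi_y(W)$ is additive over partitions into locally closed subvarieties.
If $V$ is pure of odd weight, then $\chi_1(V)=0$ by Hodge symmetry.

\begin{lem}\label{signature}
Let $\overline{X}$ be a projective variety of even dimension $n \geq 2$ whose only singular point is an ICIS $X$ with link $L$, and let $U$ be its smooth locus.
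Let $\overline{X}_\epsilon$ be a smooth fiber of a projective smoothing of $\overline{X}$.
If $H^{n-1}(L)$ is pure of weight $n-1$, then:
\begin{align*}
\sigma(X)+1=\chi_1(\overline{X}_\epsilon)-\chi_1(U).
\end{align*}
\end{lem}
\begin{proof}
The manifold $\overline{X}_\epsilon$ is obtained by gluing the Milnor fiber along $L$ to the complement in $\overline{X}$ of a conical neighborhood of the singular point.
The signature of that complement is the signature of the intersection form on:
\begin{align*}
\mathrm{im}\left[H^n_c(U)\to H^n(U)\right]=IH^n(\overline{X}).
\end{align*}
The Hodge index theorem holds for the intersection cohomology of projective varieties (\cite{Sa1}; see \cite[Section 3.6]{MSS}).
Together with Novikov additivity it gives:
\begin{align*}
\sigma(X)=\chi_1(\overline{X}_\epsilon)-\sum_k(-1)^k\chi_1(IH^k(\overline{X})).
\end{align*}
The stalk of the intersection complex at the singular point has cohomology $H^k(L)$ in degrees $k<n$ and none in higher degrees.
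The link is $(n-2)$-connected \cite{Ha}.
Hence the last sum equals $\chi_1(U)+1-\chi_1(H^{n-1}(L))$.
The final term vanishes because $n-1$ is odd.
\end{proof}

\subsection{Nearby Cycles}

We write $\psi_w$ for the nearby cycles of a function $w$, and $T$ for their monodromy.
We use the K\"unneth formula \cite[Theorem 1.0.4]{Sc}: if $Z=Z_1\times_\C Z_2$ is a fiber product over the $w$-line, then $\psi_w\Q_Z\cong\psi_w\Q_{Z_1}\boxtimes\psi_w\Q_{Z_2}$, compatibly with monodromy.

\begin{lem}\label{cusp}
Let $Z$ be one of the hypersurfaces:
\begin{align*}
\{z^2=\lambda^3+w^2\}\subset\C^3,\qquad \{z^2=\lambda^3+w^2v\}\subset\C^4.
\end{align*}
Then $T^3=1$ as an automorphism of the complex $\psi_w\Q_Z$.
\end{lem}
\begin{proof}
The fiber $Z_0=\{w=0\}$ is a cuspidal curve, or the product of one with a line.
Let $e$ be its dimension.
Since $Z_0$ is an irreducible topological manifold, $\Q_{Z_0}[e]$ is a simple perverse sheaf.
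There is a $T$-equivariant exact sequence of perverse sheaves:
\begin{align*}
0\to\Q_{Z_0}[e]\to\psi_w\Q_Z[e]\to\Phi\to0,
\end{align*}
in which $T$ acts trivially on the first term and $\Phi$ is supported on $\{z=\lambda=0\}$.

In the first case, and at points with $v\neq0$ in the second, the stalk of $\Phi$ is $H^1$ of the Milnor fiber of a cusp.
There $T$ is the square of the monodromy of the cusp, so $T^3=1$.
At the origin in the second case the stalk vanishes, because the action of $(0,1]$ with weights $(3,2,6)$ on $(z,\lambda,v)$ contracts the local Milnor fiber.
Thus $\Phi$ is a shifted sheaf and $T^3=1$ on $\Phi$.

It follows that $T^3-1$ factors through a morphism $\Phi\to\Q_{Z_0}[e]$.
This morphism is zero, as its target is simple and has larger support than its source.
\end{proof}

\subsection{Iterated Double Covers}

Let $A$ be a line bundle on a variety $W$ and let $F_1,\dots,F_r$ be sections of $A^2$.
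The \bi{iterated double cover} defined by the $F_i$ is the subvariety $\{z_i^2=F_i \text{ for all } i\}$ of the total space of $A^{\oplus r}$.

Define polynomials $c_j\in\Z[y]$ for $j\in\frac12\Z_{\geq0}$ by:
\begin{align}\label{cj}
\sum_j c_jM^j=1+\frac{(1+y)M^{1/2}}{1+yM}.
\end{align}
So $c_0=1$ and $c_{k+1/2}=(1+y)(-y)^k$ for integers $k\geq0$, and all other $c_j$ vanish.
For $\bj=(j_1,\dots,j_r)$ put $c_\bj=\prod c_{j_i}$ and $|\bj|=\sum j_i$.
Sums over $\bj$ are power series in $y$.
We write $\lambda_y(V)=\sum_p[\Lambda^pV]y^p$, extended multiplicatively to $K$-theory.

\begin{lem}\label{cover}
Let $W$ be smooth and projective of dimension $m$, and let $B$ be a reduced divisor on $W$.
Suppose $\mathrm{div}\,F_i=D_i+Z_i$, where $Z_i$ is supported on $B$, each $D_i$ is smooth, and $B+\sum D_i$ is a reduced simple normal crossing divisor.
Let $W'$ be the part of the iterated double cover lying over $W-B$.
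Then:
\begin{align*}
y^m\chi_{1/y}(W')=\sum_\bj c_\bj\,\chi\Big(W,\ \lambda_y\big(T_W(-\log B)\big)\cdot K_W\otimes A^{2|\bj|}\big(-\big\lfloor{\textstyle\sum} j_iZ_i\big\rfloor\big)\Big).
\end{align*}
\end{lem}
\begin{proof}
For $S\subset\{1,\dots,r\}$ put $B_S=B+\sum_{i\in S}D_i$.
Let $\calL_S$ be the rank one local system on $W-B_S$ given by the square root of $\prod_{i\in S}F_i$.
Decomposing under the covering group gives $H^*_c(W')=\bigoplus_S H^*_c(W-B_S,\calL_S)$.

The Deligne extension of $\calL_S$ with residues in $[0,1)$ is the inverse of the line bundle:
\begin{align*}
N_S=A^{|S|}\big(-\big\lfloor\tfrac12{\textstyle\sum_{i\in S}}Z_i\big\rfloor\big),
\end{align*}
and $\Gr^p_FH^k(W-B_S,\calL_S)=H^{k-p}(W,\Omega^p_W(\log B_S)\otimes N_S^{-1})$; see \cite[Section 3]{EV}.
By Poincar\'e and Serre duality, the contribution of $S$ to $y^m\chi_{1/y}(W')$ is:
\begin{align*}
\chi\big(W,\ \lambda_y(T_W(-\log B_S))\cdot K_W\otimes N_S\big).
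\end{align*}

Put $M_i=\calO(D_i)=A^2(-Z_i)$.
In $K$-theory $T_W(-\log B_S)=T_W(-\log B)+\sum_{i\in S}(1-M_i)$.
So each $i\in S$ contributes a factor $(1+y)/(1+yM_i)$ to $\lambda_y$.
Expand these factors in $y$, absorb the integral powers of $M_i$ into the rounding, and sum over $S$.
By \eqref{cj} this gives the formula.
\end{proof}

\subsection{Multiplier Ideals}

Let $B$ be a simple normal crossing divisor on a smooth variety $W$.
Call an ideal sheaf \bi{monomial} if it is a sum of ideals of effective divisors supported on $B$.
For nonzero monomial ideals $\fa_1,\dots,\fa_r$ we write $\calJ(\bj)$ for the multiplier ideal of $\prod\fa_i^{j_i}$.

Howald's theorem \cite{Ho} describes $\calJ(\bj)$ in local coordinates adapted to $B$.
It is generated by the monomials $x^a$ for which $a+(1,\dots,1)$ lies in the interior of $\sum j_iP_i$, where $P_i$ is the Newton polyhedron of $\fa_i$.

\begin{lem}\label{multiplier}
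Suppose $W$ is projective of dimension $m$, and let $V_i\subset H^0(W,A^2)$ be a linear system with base ideal $\fa_i$.
For general $F_i\in V_i$, the part $W'$ of the iterated double cover lying over $W-B$ satisfies:
\begin{align*}
y^m\chi_{1/y}(W')=\sum_\bj c_\bj\,\chi\Big(W,\ \lambda_y\big(T_W(-\log B)\big)\cdot K_W\otimes A^{2|\bj|}\otimes\calJ(\bj)\Big).
\end{align*}
\end{lem}
\begin{proof}
There is a composition $\pi:\widetilde{W}\to W$ of blow-ups of boundary strata such that each $\fa_i\calO_{\widetilde{W}}$ is an invertible ideal $\calO(-Z_i)$ \cite{Go}.
Let $\widetilde{B}$ be the reduced preimage of $B$.
Such blow-ups satisfy $T_{\widetilde{W}}(-\log\widetilde{B})=\pi^*T_W(-\log B)$.
The moving part of each $\pi^*V_i$ is base point free, so by Bertini's theorem Lemma \ref{cover} applies on $\widetilde{W}$.
The local vanishing theorem \cite[Section 9.4]{Lz} says that:
\begin{align*}
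R\pi_*\,K_{\widetilde{W}}\big(-\big\lfloor{\textstyle\sum} j_iZ_i\big\rfloor\big)=K_W\otimes\calJ(\bj).
\end{align*}
Now use the projection formula.
\end{proof}

\section{Local Construction}\label{Local}

\subsection{Notation and Assumptions}\label{LocalNotation}

Fix an even $n\geq2$ and an integer $r\geq1$.
Regard $\C^n$ as the chart $x_0=1$ of $\PP^n$, with origin $o$.
Let $\ell_i$ and $q_i$ be linear and quartic forms in $x_1,\dots,x_n$, and set:
\begin{align*}
F_i=x_0\ell_i^3+q_i\in H^0(\PP^n,\calO(4)).
\end{align*}
Up to a scalar, $F_i$ is an arbitrary member outside a hyperplane of the linear system $V_i$ spanned by $x_0\ell_i^3$ and all quartics in $x_1,\dots,x_n$.
The only base point of $V_i$ is $o$.
By Bertini's theorem, general choices of the forms satisfy:
\begin{enumerate}[(a)]
\item the $2r$ hypersurfaces $\{\ell_i=0\}$ and $\{q_i=0\}$ of $\PP^{n-1}$ are smooth and cross normally;
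\item the $r$ hypersurfaces $\{F_i=0\}$ are smooth and cross normally on $\PP^n-\{o\}$.
\end{enumerate}
We assume (a) and (b).
One more genericity condition is imposed in Subsection \ref{GlobalNotation}.

Let $p:\overline{X}\to\PP^n$ be the iterated double cover defined by the $F_i$, with $A=\calO(2)$.
A single point lies over $o$, and the germ of $\overline{X}$ there is $X_{n,r}$.
By (b), the complement $U$ of this point is smooth.
Since $p$ is finite, $X_{n,r}$ is an ICIS of dimension $n$.
Let $L$ be its link.
Replacing each $F_i$ by $F_i+\epsilon F_i'$, with $F_i'$ a general quartic, gives a smoothing $\overline{X}_\epsilon$.

Let $Y$ be the blow-up of $\PP^n$ at $o$, with exceptional divisor $E\cong\PP^{n-1}$.
In a standard chart of $Y$, with $E=\{u=0\}$, we have:
\begin{align}\label{chart}
F_i=u^3(\lambda_i^3+uv_i),
\end{align}
where $\lambda_i$ and $v_i$ are the dehomogenizations of $\ell_i$ and $q_i$.

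\subsection{Purity of the Link}

\begin{prop}\label{pure}
The mixed Hodge structure $H^{n-1}(L)$ is pure of weight $n-1$.
\end{prop}
\begin{proof}
Let $\iota:E\to Y$ and $\jmath:Y-E\to Y$ be the inclusions, and identify $Y-E$ with $\PP^n-\{o\}$.
The intermediate extension $\calM=\jmath_{!*}\,p_*\Q_U[n]$ is a pure Hodge module of weight $n$ on $Y$.

We first show that $\psi_u\calM$ has monodromy of finite order near each point $P\in E$.
Make the base change $u=w^2$ and divide each $z_i$ by $w^3$.
By \eqref{chart}, the pullback of $U$ becomes the part $w\neq0$ of the space:
\begin{align*}
Z=\{z_i^2=\lambda_i^3+w^2v_i \text{ for } i=1,\dots,r\}.
\end{align*}
By (a), those $\lambda_i$ and $v_i$ that vanish at $P$ form part of a coordinate system on $E$.
If $\lambda_i(P)\neq0$, the $i$th cover is unramified near $P$.
If $\lambda_i(P)=0$ and $v_i(P)\neq0$, dividing $\lambda_i$ by $v_i^{1/3}$ and $z_i$ by $v_i^{1/2}$ turns the $i$th equation into $z_i^2=\lambda_i^3+w^2$.

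So near each point over $P$, the space $Z$ is a fiber product over the $w$-line of a smooth family and copies of the two hypersurfaces of Lemma \ref{cusp}.
By that lemma and the K\"unneth formula, $T^3=1$ on $\psi_w\Q_Z$ near each such point.
Nearby cycles commute with finite direct images, and the base change squares the monodromy.
Hence $T^6=1$ on $\psi_u\calM$ near $P$.

Let $\psi_{u,1}\calM$ be the unipotent part of the nearby cycles, shifted so as to be perverse, and let $N$ be the logarithm of its monodromy.
We have shown that $N=0$.
The weight filtration of $\psi_{u,1}\calM$ is the monodromy filtration of $N$ centered at $n-1$.
Since $\calM$ is an intermediate extension, we also have $\iota^*\calM[-1]=\ker N$.
For these two facts see \cite[5.1.6]{Sa1} and \cite[2.24]{Sa2}.
Therefore $\iota^*\calM[-1]$ is pure of weight $n-1$.

By proper base change, $H^k(L)=H^{k-n}(E,\iota^*\jmath_*\jmath^*\calM)$.
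This gives an exact sequence:
\begin{align*}
H^{-1}(E,\iota^*\calM)\to H^{n-1}(L)\to H^0(E,\iota^!\calM).
\end{align*}
The left term is pure of weight $n-1$ because $E$ is projective, and the right term has weights at least $n$.
So $H^{n-1}(L)$ has weights at least $n-1$.
By semipurity, the link of an isolated singularity of dimension $n$ has weights at most $k$ on $H^k$ for $k<n$ \cite{DS}.
This completes the proof.
\end{proof}

\section{Global Construction}\label{Global}

\subsection{Notation and Assumptions}\label{GlobalNotation}

We keep the notation of Subsection \ref{LocalNotation}.
Let $H_i\subset Y$ be the strict transform of $\{\ell_i=0\}$.
By (a), $E+\sum H_i$ has simple normal crossings.
For $I\subset\{1,\dots,r\}$ put:
\begin{align*}
H_I=\bigcap_{i\in I}H_i,\qquad B_I=\Big(E+\sum_{i\notin I}H_i\Big)\Big|_{H_I}.
\end{align*}
Then $H_I$ is smooth of dimension $n-|I|$ when $|I|<n$, and is empty otherwise.
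The sets $H_I-B_I$ partition $Y-E$.

The base ideal of $V_i$ on $Y$ is:
\begin{align*}
\fa_i=\calO(-3E-3H_i)+\calO(-4E),
\end{align*}
which is $u^3(\lambda_i^3,u)$ in the chart \eqref{chart}.
Its restriction to $H_I$ is monomial with respect to $B_I$.
Our last genericity condition is that the conclusion of Lemma \ref{multiplier} holds for the $F_i$ on every $H_I$.
We write $\calJ_I(\bj)$ for the multiplier ideals on $H_I$.

By Lemma \ref{signature} and Proposition \ref{pure}, the polynomial:
\begin{align*}
\Delta(y)=y^n\big(\chi_{1/y}(\overline{X}_\epsilon)-\chi_{1/y}(U)\big)
\end{align*}
satisfies $\Delta(1)=\sigma(X_{n,r})+1$.

\subsection{Localization to the Exceptional Divisor}

Let $\eta$ be the class of $\calO_E(1)$, so that $K(E)=\Z[\eta^{\pm1}]/(\eta-1)^n$.
Introduce a formal variable $t$.
For $j\in\frac12\Z_{\geq0}$ put $m(j)=\lfloor3j\rfloor+1$ and:
\begin{align*}
g_j(\eta,t)=\frac{y(\eta-1)\,t^{4j}}{1+y\eta}+\frac{1+y}{1+y\eta}\bigg((\eta-1)\sum_{b=1}^{m(j)-1}\eta^{-b}\,t^{4j-b/3}+\eta^{1-m(j)}\,t^{3j}\bigg).
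\end{align*}
Let $g=\sum_jc_jg_j$.
This is a power series in $y$ with coefficients in $\Z[\eta^{\pm1},t^{1/6}]$.
Let $\Psi$ be the $\Z[\eta^{\pm1}]$-linear operator with $\Psi(t^\alpha)=\eta^{\lfloor\alpha\rfloor}$, applied coefficientwise in $y$.

\begin{prop}\label{localize}
As power series in $y$:
\begin{align*}
\Delta(y)=\Res_{\eta=1}\frac{(1+y\eta)^n}{(\eta-1)^{n+1}}\,\Psi(g^r)\,d\eta.
\end{align*}
\end{prop}
\begin{proof}
Apply Lemma \ref{multiplier} on each $H_I$ twice, once to the systems $V_i$ and once to the system of all quartics on $\PP^n$, whose base ideal is trivial.
Summed over $I$, the first application computes $y^n\chi_{1/y}(U)$.
The second computes the same invariant for the cover defined by general quartics, with the $2^r$ points over $o$ removed.
That cover is a smooth deformation of $\overline{X}_\epsilon$, so it has the same $\chi_y$.
Subtracting, we obtain:
\begin{align}\label{difference}
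\Delta(y)=2^ry^n+\sum_{I,\bj}y^{|I|}c_\bj\,\chi\Big(H_I,\ \lambda_y\big(T_{H_I}(-\log B_I)\big)\cdot K_{H_I}\otimes A^{2|\bj|}\otimes\calO/\calJ_I(\bj)\Big).
\end{align}

We next describe $\calO/\calJ_I(\bj)$.
For positive integers $b=(b_i)_{i\notin I}$ put:
\begin{align*}
\alpha(b)=\sum_{i\in I}4j_i+\sum_{i\notin I}\max\{3j_i,\ 4j_i-b_i/3\}.
\end{align*}
By Howald's theorem, $u^\nu\prod_{i\notin I}\lambda_i^{b_i-1}$ lies in $\calJ_I(\bj)$ exactly when $\nu+1>\alpha(b)$, that is, when $\nu\geq\lfloor\alpha(b)\rfloor$.
Here a factor $\lambda_i$ that is a unit at the point considered is treated as having $b_i=\infty$.
The number $\alpha(b)$ does not depend on $b_i$ once $b_i\geq m(j_i)$.

Group the monomials outside $\calJ_I(\bj)$ according to $\nu$ and the numbers $\min\{b_i,m(j_i)\}$, and order the groups compatibly with divisibility.
This gives a finite filtration of $\calO/\calJ_I(\bj)$.
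Its graded pieces are indexed by $1\leq b_i\leq m(j_i)$ and $0\leq\nu<\lfloor\alpha(b)\rfloor$.
The piece with index $(b,\nu)$ is:
\begin{align*}
\calO\Big(-\nu E-\sum_{i\notin I}(b_i-1)H_i\Big)\quad\text{restricted to}\quad E\cap H_I\cap\bigcap_{b_i<m(j_i)}H_i.
\end{align*}

All these pieces live on $E$, so we may compute in $K(E)$.
There $A$ is trivial, $\calO(-E)$ and $\calO(H_i)$ both have class $\eta$, and $\calO_{E\cap H_i}$ has class $1-\eta^{-1}$.
Also $K_Y$ has class $\eta^{1-n}$, and $T_Y(-\log E)$ has class $n\eta$.
Hence on $E\cap H_I$:
\begin{align*}
K_{H_I}=\eta^{1-n+|I|},\qquad \lambda_y\big(T_{H_I}(-\log B_I)\big)=(1+y\eta)^{n-r}(1+y)^{r-|I|}.
\end{align*}

Record $\alpha(b)$ as the exponent of $t$.
Apart from the common factor $(1+y\eta)^n\eta^{1-n}$ and the sum of $\eta^\nu$ over $\nu$, the summand of \eqref{difference} is then a product over $i$.
An index $i\in I$ contributes $c_{j_i}$ times the first term of $g_{j_i}$.
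An index $i\notin I$ contributes, after summation over $b_i$, $c_{j_i}$ times the second term.
Sets $I$ with $|I|\geq n$ may be included, because $(\eta-1)^n=0$.

The sum over $\nu$ replaces $t^\alpha$ by $(\eta^{\lfloor\alpha\rfloor}-1)/(\eta-1)$.
For a Laurent polynomial $\phi$ we have $\chi(E,\eta^{1-n}\phi)=\Res_{\eta=1}\phi\,d\eta/(\eta-1)^n$.
Therefore:
\begin{align*}
\Delta(y)=2^ry^n+\Res_{\eta=1}\frac{(1+y\eta)^n}{(\eta-1)^{n+1}}\,\big(\Psi(g^r)-g(\eta,1)^r\big)\,d\eta.
\end{align*}
The sum defining $g_j(\eta,1)$ telescopes to give $g_j(\eta,1)=1$, and $\sum c_j=2$ by \eqref{cj}.
So $g(\eta,1)=2$, and the last term in the residue cancels $2^ry^n$.
\end{proof}

\subsection{The Residue Formula}

For a sixth root of unity $\zeta$ define:
\begin{align*}
G_\zeta(h)&=1+\zeta^3\sech3h-\frac{\tanh3h}{\cosh12h}\,\big(\zeta^2e^{8h}-\zeta^{-2}e^{-8h}\big),\\
R_\zeta&=\Res_{h=0}\ \frac{(\coth3h)^n\,G_\zeta(h)^r}{1-\zeta^{-1}e^{-h}}\,dh.
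\end{align*}

\begin{thm}\label{residue}
For all even $n\geq2$ and all $r\geq1$:
\begin{align*}
\sigma(X_{n,r})+1=\sum_{\zeta^6=1}R_\zeta.
\end{align*}
\end{thm}
\begin{proof}
For $\alpha\in\frac16\Z$ we have:
\begin{align*}
\eta^{\lfloor\alpha\rfloor}=\frac16\sum_{s^6=\eta}s^{6\alpha}\,(1+s^{-1}+\dots+s^{-5}).
\end{align*}
Let $\Gamma(s)$ be the result of putting $\eta=s^6$ and $t^{1/6}=s$ in $g$.
Changing variables in Proposition \ref{localize} gives:
\begin{align}\label{sixres}
\Delta(y)=\sum_{\zeta^6=1}\Res_{s=\zeta}\bigg(\frac{1+ys^6}{s^6-1}\bigg)^n\,\Gamma(s)^r\,\frac{ds}{s-1}.
\end{align}

We compute $\Gamma$.
First, $g_0=1$.
For $j\in\frac12+\Z_{\geq0}$ we have $m(j)=3j+\frac12$, and summing a geometric series turns $g_j$ into:
\begin{align*}
\frac{1}{1+ys^6}\bigg((1+y)s^3+\frac{s^6-1}{s^8-1}\Big((1+ys^8)s^{24j}-(1+y)s^4\Big)\bigg).
\end{align*}
Over these $j$, formula \eqref{cj} gives $\sum c_j=1$ and $\sum c_js^{24j}=(1+y)s^{12}/(1+ys^{24})$.
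Hence:
\begin{align*}
\Gamma(s)=1+\frac{1+y}{1+ys^6}\bigg(s^3+\frac{(s^6-1)(s^4-ys^{20})}{1+ys^{24}}\bigg).
\end{align*}

Each residue in \eqref{sixres} is thus a rational function of $y$ whose only possible finite pole is $y=-1$.
So \eqref{sixres} is an identity of rational functions, and we may set $y=1$.
Substituting $s=\zeta e^h$ then turns $\Gamma$ into $G_\zeta$ and the residue at $\zeta$ into $R_\zeta$.
\end{proof}

Put $\theta=\sqrt{3}\,e^{\pi i/2}$, so that $\theta^2=-3$, and let $\omega=(-1+\theta)/2$.
Then:
\begin{align}
\tfrac12G_1&=1-\tfrac{105}{4}h^2+\tfrac{24839}{16}h^4+O(h^6),\label{G1}\\
\tfrac12G_\omega&=1+\tfrac32\theta h+\tfrac{39}{4}h^2-\tfrac{129}{2}\theta h^3+O(h^4).\label{Gomega}
\end{align}

\begin{cor}\label{three}
If $r\geq n$, then $\sigma(X_{n,r})+1=R_1+2\,\mathrm{Re}\,R_\omega$.
\end{cor}
\begin{proof}
If $\zeta^3=-1$, then $G_\zeta(0)=0$, while the other factors have a pole of order $n$.
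So $R_\zeta=0$ for $r\geq n$.
Finally, $R_{\bar\omega}$ is the complex conjugate of $R_\omega$.
\end{proof}

\textit{Remark.}
For $r=1$ the theorem can be tested against known values.
The germ $X_{2,1}$ is the $E_6$ singularity, and the six residues sum to $-5$, as they should.
The germ $X_{4,1}$ is a $\mu$-constant deformation of the Brieskorn singularity with exponents $(2,3,4,4,4)$, whose signature is $34$.
Here $R_1+2\,\mathrm{Re}\,R_\omega=247/8$ and the other three residues sum to $33/8$, for a total of $35$.

\section{A Worked Example}\label{Example}

\subsection{Notation and Assumptions}

In this section $n=4$ and $r\geq4$.
We use the expansion:
\begin{align*}
(\coth3h)^4=\frac{1}{81h^4}\,C(h),\qquad C(h)=1+12h^2+\tfrac{234}{5}h^4+O(h^6).
\end{align*}

\subsection{The Two Residues}

\begin{clm}\label{clm1}
$81\cdot2^{-r}R_1=\frac{6883}{144}+\frac{4941}{4}\,r+\frac{11025}{16}\binom r2$.
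\end{clm}
\begin{proof}
The left side is the coefficient of $h^4$ in $(G_1/2)^r\cdot C(h)\,h/(1-e^{-h})$.
The first factor is even, and the even part of the second is:
\begin{align*}
1+\tfrac{145}{12}h^2+\tfrac{6883}{144}h^4+O(h^6).
\end{align*}
By \eqref{G1}, the first factor equals:
\begin{align*}
1-\tfrac{105}{4}rh^2+\Big(\tfrac{24839}{16}r+\tfrac{11025}{16}\tbinom r2\Big)h^4+O(h^6).
\end{align*}
Multiplying the two series gives the claim.
\end{proof}

\begin{clm}\label{clm2}
$81\cdot2^{-r}\,\mathrm{Re}\,R_\omega=\frac{71}{18}-\frac{81}{4}\,r+\frac{99}{8}\binom r2-\frac{81}{16}\binom r3$.
\end{clm}
\begin{proof}
The left side is the real part of the coefficient of $h^3$ in the product of the series:
\begin{align*}
\frac{C(h)}{1-\bar\omega e^{-h}}=\big(\tfrac12-\tfrac16\theta\big)+\tfrac13h+\big(6-\tfrac{35}{18}\theta\big)h^2+\tfrac{71}{18}h^3+O(h^4)
\end{align*}
and, by \eqref{Gomega}, the series:
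\begin{align*}
(G_\omega/2)^r=1+\tfrac32\theta rh+\Big(\tfrac{39}{4}r-\tfrac{27}{4}\tbinom r2\Big)h^2+\theta\Big(-\tfrac{129}{2}r+\tfrac{117}{4}\tbinom r2-\tfrac{81}{8}\tbinom r3\Big)h^3+O(h^4).
\end{align*}
Multiply and use $\theta^2=-3$.
\end{proof}

\subsection{A Fourfold of Negative Signature}

\begin{thm}\label{fourfold}
For $r\geq4$:
\begin{align*}
\sigma(X_{4,r})=2^{r-4}\bigg(11+236\,r+141\binom r2-2\binom r3\bigg)-1.
\end{align*}
This is negative exactly when $r\geq217$.
In particular, the four-dimensional ICIS $X_{4,217}\subset\C^{221}$ has signature $-3461\cdot2^{213}-1$.
\end{thm}
\begin{proof}
The formula follows from Corollary \ref{three} and Claims \ref{clm1} and \ref{clm2}.
Let $Q(r)$ be the expression in parentheses.
The quotient:
\begin{align*}
Q(r)\Big/\binom r2=141+\frac{472}{r-1}+\frac{22}{r(r-1)}-\frac{2(r-2)}{3}
\end{align*}
is strictly decreasing in $r$.
Since $Q(216)=12287$ and $Q(217)=-3461$, the sign changes where stated.
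\end{proof}

\section{The Sign of the Signature}\label{Sign}

We now let $n$ be any even integer.

\begin{thm}\label{main}
Let $n\geq4$ be even.
There is a polynomial $P_n$ of degree $n-1$, with leading coefficient:
\begin{align*}
-(-1)^{n/2}\,\frac{3^{n/2-2}}{2^{n-1}\,(n-1)!},
\end{align*}
such that $\sigma(X_{n,r})=2^rP_n(r)-1$ for all $r\geq n$.
In particular, $(-1)^{n/2}\sigma(X_{n,r})$ tends to $-\infty$ with $r$.
\end{thm}
\begin{proof}
We examine the two terms of Corollary \ref{three}.

The function $G_1/2$ is even and has value $1$ at $h=0$.
So the coefficient of $h^{2k}$ in $(G_1/2)^r$ is a polynomial in $r$ of degree at most $k$.
The other factors in $R_1$ have a pole of order $n+1$.
Hence $2^{-r}R_1$ is a polynomial in $r$ of degree at most $n/2$.

By \eqref{Gomega}, the coefficient of $h^k$ in $(G_\omega/2)^r$ is a polynomial in $r$ with leading term $(3\theta r/2)^k/k!$.
The other factors in $R_\omega$ have a pole of order $n$, with leading term $3^{-n}(\frac12-\frac16\theta)h^{-n}$.
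Hence $2^{-r}R_\omega$ is a polynomial in $r$ with leading term:
\begin{align*}
\frac{\theta^{n-1}}{3\cdot2^{n-1}\,(n-1)!}\Big(\frac12-\frac\theta6\Big)\,r^{n-1}.
\end{align*}
As $n$ is even, $\theta^{n-1}$ is purely imaginary and $\theta^n=(-3)^{n/2}$.
Twice the real part of this coefficient is therefore:
\begin{align*}
-\frac{(-3)^{n/2}}{9\cdot2^{n-1}\,(n-1)!}.
\end{align*}
Since $n-1>n/2$, the term $R_1$ does not affect it.
\end{proof}

\textit{Remark.}
The last step is the only one that needs $n\geq4$.
For $n=2$ both residues contribute to the linear term, and Corollary \ref{three} gives $\sigma(X_{2,r})=2^{r-2}(3-11r)-1$ for $r\geq2$.
This is negative, as Enokizono's theorem requires.

\begin{cor}
Let $n\geq2$ be even.
The inequality $(-1)^{n/2}\sigma(X)\geq0$ holds for all isolated complete intersection singularities $X$ of dimension $n$ if and only if $n=2$.
For $n\geq4$ the signatures of these singularities are unbounded both above and below.
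\end{cor}
\begin{proof}
The case $n=2$ is \cite{En}.
For $n\geq4$, Theorem \ref{main} shows that $(-1)^{n/2}\sigma$ is unbounded below.
It equals $k$ for the singularity $A_k$, so it is also unbounded above.
\end{proof}

\end{document}
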